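\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assu}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MR}{\mathrm{MR}}
\newcommand{\eps}{\varepsilon}
\newcommand{\embeds}{\hookrightarrow}
\newcommand{\iv}[1]{{\mathopen]#1\mathclose[}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dive}{div}

\title{A short proof that the full Keller-Segel model\\
is well-posed on nonsmooth domains}
\author{Claude}
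\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Horstmann, Meinlschmidt and Rehberg proved that the quasilinear Keller-Segel system of four equations
  has a unique local-in-time solution on a large class of Lipschitz domains in two and three
  dimensions. We give a short proof for the same domains, exponents, initial values and solution
  spaces. The central gradient estimate, previously deduced from the $L^p$ square root theorem, is
  obtained by mollifying a test function and using the energy identity. The system is then written in
  nondivergence form and solved by one contraction. Apart from textbook facts, we use only Lamberton's
  classical theorem on maximal regularity. The solution is bounded on every compact part of its interval
  of existence, and an example shows that this cannot be improved to a bound on the whole interval.
\end{abstract}

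\section{Introduction}

We consider the full Keller-Segel model with general reaction terms on a bounded Lipschitz domain
$\Omega\subset\R^d$, $d\in\{2,3\}$. The unknown $U=(u,v,z,w)$ is to satisfy
\begin{align}
  u'-\dive\bigl(\kappa(u,v)\nabla u\bigr)&=\dive\bigl(\sigma(u,v)\nabla v\bigr)+R_1(U),\label{e-u}\\
  v'-k_v\Delta v&=R_2(U),\label{e-v}\\
  z'-k_z\Delta z&=R_3(U),\\
  w'-k_w\Delta w&=R_4(U)\label{e-w}
\end{align}
in $\Omega$ for positive times, with homogeneous Neumann conditions for all components and
\begin{equation}\label{e-iv}
  U(0)=U_0=(u_0,v_0,z_0,w_0).
\end{equation}
There are two obstacles to solving this system. The coefficient $\sigma$ may have any sign and size, so
the principal part need not be coercive. Moreover, the boundary is too rough for estimates of second
derivatives. Horstmann, Meinlschmidt and Rehberg~\cite[Thm.~4.3]{HMR} nevertheless proved local existence
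and uniqueness, under one assumption on the $W^{1,q}$-regularity of the Neumann Laplacian. Our purpose is
to give a simpler proof of their theorem. Its supplementary assertion on $L^\infty$-bounds has to be read
locally in time, since it is false otherwise; see Remark~\ref{r-bound}.

\subsection{Biological background}

Keller and Segel~\cite{KS} proposed the model for the aggregation of slime molds. Here $u$ is the cell
density, and $v$, $z$ and $w$ are the concentrations of an attractant, of an enzyme which degrades it, and
of the complex formed by the two. (The enzyme is called $p$ in~\cite{HMR}; we keep this letter for an
exponent.) The original reaction terms are
\begin{equation}\label{e-kinetics}
  \begin{aligned}
    R_1&=0, & R_3&=-r_1vz+(r_{-1}+r_2)w+ug(v,z),\\
    R_2&=-r_1vz+r_{-1}w+uf(v),\qquad & R_4&=r_1vz-(r_{-1}+r_2)w,
  \end{aligned}
\end{equation}
with constants $r_1,r_{-1},r_2>0$ and production rates $f$ and $g$.

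\subsection{Context and related work}

On smooth domains, local solvability follows from Amann's theory~\cite{Am90}. For the reduced model with
two equations, piecewise smooth planar domains were treated by Gajewski and Zacharias~\cite{GZ}, and
convex domains by Hieber, Kress and Stinner~\cite{HKS}. The coupling with the Navier-Stokes equations on
Lipschitz domains is studied in~\cite{HKMT}. Other classes of quasilinear systems with nonsmooth data are
considered in~\cite{MERS,HR,Mei}.

The closest work is~\cite{HMR}, which contains the only proof known to us of the theorem in the generality
considered here. That proof has an elliptic and a parabolic part. The elliptic part embeds the domain of a
fractional power of the Neumann Laplacian into $W^{1,q}$. It combines the $L^p$ square root theorem of
Auscher, Badr, Haller-Dintelmann and Rehberg~\cite{ABHR} with bounded imaginary powers and complex
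interpolation. The parabolic part truncates the reaction terms, solves the last three equations for given
$u$, and studies the solution map by the implicit function theorem. What remains is an equation for $u$
which is nonlocal in time. It is solved by means of nonautonomous maximal regularity~\cite{PS} and a
theorem of Amann~\cite{Am05}. We replace both parts, and use none of the tools just listed.

Several of our ingredients are known. We take the functional setting from~\cite{HMR}, including the choice
$p=q/2$ and the product rule of Lemma~\ref{l-product}; for these see also the earlier paper~\cite{MERS}.
Freezing the coefficients at the initial value and contracting in a space of maximal regularity is the
method of Cl\'ement and Li~\cite{CL}. The use of triangular structure is standard, see for
instance~\cite[Sec.~5]{PSW}. So is the change of measure which makes a multiple $a(x)\Delta$ of the
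Laplacian symmetric; compare~\cite{GKR,EMR} for nonsmooth domains. The inequality of
Proposition~\ref{p-key} is contained in~\cite[Thm.~3.10]{HMR}. Our contribution is its elementary proof,
and the observation that in nondivergence form no further elliptic theory is required.

\subsection{Outline and strategy}

Let $D$ be the domain of the Neumann Laplacian in $L^p$, where $p=q/2$ and $q>d$. The main step is to
estimate $\|\psi\|_{W^{1,q}}$ by $\|\psi\|_{L^p}$ and $\|\psi\|_D$ with the correct scaling. By the
assumption on $\Omega$, it suffices to test $(1-\Delta)\psi$ with functions from $W^{1,q'}$. Such a
function is the sum of its mollification, which lies in the energy space $W^{1,2}$, and a remainder which
is small in $L^{p'}$. The energy identity then closes the estimate.

It follows that functions of maximal regularity are H\"older continuous in time with values in $W^{1,q}$.
We next expand the divergences in~\eqref{e-u}. The products of gradients lie in $L^p$ and are of lower
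order, and the principal part is a triangular matrix times $\Delta U$. After freezing this matrix we invert
the linear problem row by row, and H\"older continuity makes the error a contraction for short times.

Section~\ref{s-not} fixes the assumptions, and Section~\ref{s-pre} contains the linear theory. The main
result, Theorem~\ref{t-main}, is stated and proved in Section~\ref{s-inv}. Section~\ref{s-con} records two
by-products.

\section{Notations, general assumptions and definitions}\label{s-not}

Throughout, $\Omega\subset\R^d$ with $d\in\{2,3\}$ is a bounded domain whose boundary can be flattened
locally by bi-Lipschitz maps~\cite[Def.~1.2.1.2]{Gri}. It need not lie locally below a Lipschitz graph.
Function spaces are real and taken over $\Omega$ unless stated otherwise. We write $\|\cdot\|_m$ for the
norm of $L^m$, $m'$ for the conjugate exponent, and $c$ for constants which may change from line to line.
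We also put
\[
  \mathfrak b(\psi,\varphi):=\int_\Omega(\nabla\psi\cdot\nabla\varphi+\psi\varphi)\dd x .
\]
Even reflection in the boundary charts and a partition of unity give an extension operator $E$ which is
bounded from $L^m$ to $L^m(\R^d)$ and from $W^{1,m}$ to $W^{1,m}(\R^d)$ for all $1\le m<\infty$,
cf.~\cite[Thm.~7.25]{GT} and its proof. In particular, the Sobolev embeddings hold on $\Omega$.

\subsection{Assumptions}

The following hypotheses are those of~\cite{HMR}. They are in force for the whole paper.

\begin{assu}\label{a-coeff}
  We have $\kappa,\sigma\in C^2(\R^2)$ with $\kappa>0$, and $R_1,\dots,R_4\in C^2(\R^4)$. The constants
  $k_v,k_z,k_w$ are positive.
\end{assu}

\begin{assu}\label{a-reg}
  For some $q\in\iv{d,4}$, the map $\psi\mapsto\mathfrak b(\psi,\cdot)$ is a topological isomorphism from
  $W^{1,q}$ onto the dual of $W^{1,q'}$.
\end{assu}

Assumption~\ref{a-reg} holds for all Lipschitz domains if $d=2$, and for strong Lipschitz domains and
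Lipschitz polyhedra if $d=3$; see~\cite[Rem.~3.7]{HMR} for references. We fix such a $q$ and numbers
$s>r>2(1-d/q)^{-1}$, and set
\[
  p:=\frac q2\in\iv{1,2},\qquad \theta:=\frac12+\frac d{2q},\qquad \alpha:=1-\theta-\frac1r>0 .
\]
Since $\frac d{q'}-\frac d{p'}=\frac dq<1$, we have
\begin{equation}\label{e-chain}
  W^{1,q}\embeds W^{1,2}\embeds W^{1,q'}\embeds L^{p'}\embeds L^2\embeds L^p
  \qquad\text{and}\qquad W^{1,q}\embeds C(\overline\Omega).
\end{equation}

\section{Preliminaries: The Neumann Laplacian}\label{s-pre}

\subsection{Divergence operators in $L^p$}

\begin{definition}\label{d-div}
  Let $\mu\in L^\infty$, $\psi\in W^{1,2}$ and $\zeta\in L^p$. We write $\dive(\mu\nabla\psi)=\zeta$ if
  \[
    \int_\Omega\mu\nabla\psi\cdot\nabla\varphi\dd x=-\int_\Omega\zeta\varphi\dd x
    \qquad\text{for all }\varphi\in W^{1,2}.
  \]
  For $\mu\equiv1$ we write $\Delta\psi=\zeta$. The space $D$ consists of all $\psi\in W^{1,2}$ for which
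  $\Delta\psi$ exists in this sense, with norm $\|\psi\|_D:=\|(1-\Delta)\psi\|_p$.
\end{definition}

This definition includes the Neumann condition. In view of~\eqref{e-chain}, it gives exactly the operators
$-A_p(\mu)$ and the space $\dom_{L^p}(\Delta)$ of~\cite{HMR}. By the Lax-Milgram lemma,
$1-\Delta\colon D\to L^p$ is bijective and $D\embeds W^{1,2}$. Hence $D$ is a Banach space and
$\Delta\colon D\to L^p$ is bounded.

Let $\psi\in D$ and $\zeta=(1-\Delta)\psi$. By~\eqref{e-chain}, $\zeta$ defines a bounded functional on
$W^{1,q'}$. Assumption~\ref{a-reg} represents it as $\mathfrak b(\tilde\psi,\cdot)$ with
$\tilde\psi\in W^{1,q}$, and $\tilde\psi=\psi$ by uniqueness in $W^{1,2}$. Thus $D\embeds W^{1,q}$ and
\begin{equation}\label{e-dual}
  \|\psi\|_{W^{1,q}}\le c\,\sup\Bigl\{\int_\Omega\zeta\varphi\dd x\colon\|\varphi\|_{W^{1,q'}}\le1\Bigr\}.
\end{equation}

\begin{lemma}\label{l-product}
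  If $\mu\in W^{1,q}$ and $\psi\in D$, then
  $\dive(\mu\nabla\psi)=\mu\Delta\psi+\nabla\mu\cdot\nabla\psi$.
\end{lemma}

\begin{proof}
  The right-hand side is in $L^p$, as $\mu$ is bounded and both gradients are in $L^q=L^{2p}$. Let
  $\varphi\in W^{1,2}$. Since $q>d$, Sobolev's embedding gives $\varphi\in L^{2q/(q-2)}$, so
  $\mu\varphi\in W^{1,2}$. Therefore
  \[
    \int_\Omega\mu\nabla\psi\cdot\nabla\varphi\dd x
    =\int_\Omega\bigl(\nabla\psi\cdot\nabla(\mu\varphi)-\varphi\nabla\mu\cdot\nabla\psi\bigr)\dd x
    =-\int_\Omega(\mu\Delta\psi+\nabla\mu\cdot\nabla\psi)\varphi\dd x.\qedhere
  \]
\end{proof}

\subsection{An interpolation inequality}

For $\chi\in C_c^\infty(\R^d)$ and $\eps>0$ let $\chi^\eps:=\eps^{-d}\chi(\cdot/\eps)$. Fix
$\eta\in C_c^\infty(\R^d)$ with integral $1$, and define the mollification of a function $\varphi$ on
$\Omega$ by $\varphi_\eps:=(\eta^\eps*E\varphi)|_\Omega$. We recall the usual estimates.

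\begin{lemma}\label{l-moll}
  Let $1\le m<n\le\infty$ and $\gamma:=\frac dm-\frac dn$. Then, for all $\eps>0$,
  \[
    \|\varphi_\eps\|_n\le c\,\eps^{-\gamma}\|\varphi\|_m
    \qquad\text{and}\qquad
    \|\varphi_\eps\|_{W^{1,n}}\le c\,\eps^{-\gamma}\|\varphi\|_{W^{1,m}}.
  \]
  If $\gamma<1$, then also $\|\varphi-\varphi_\eps\|_n\le c\,\eps^{1-\gamma}\|\varphi\|_{W^{1,m}}$.
\end{lemma}

\begin{proof}
  By Young's inequality, convolution with $\chi^\eps$ maps $L^m(\R^d)$ to $L^n(\R^d)$ with norm at most
  $c(\chi)\eps^{-\gamma}$. This gives the first two bounds. With $\chi_j(x):=x_j\eta(x)$ we have
  $\partial_\eps\varphi_\eps=-\sum_j\chi_j^\eps*\partial_jE\varphi$ on $\Omega$, so
  $\|\partial_\eps\varphi_\eps\|_n\le c\,\eps^{-\gamma}\|\varphi\|_{W^{1,m}}$. Integration from $0$ to
  $\eps$ gives the third.
\end{proof}

\begin{proposition}\label{p-key}
  There is a constant $c$ such that
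  \begin{equation}\label{e-key}
    \|\psi\|_{W^{1,q}}\le c\,h^{-\theta}\bigl(\|\psi\|_p+h\|\psi\|_D\bigr)
    \qquad\text{for all }\psi\in D\text{ and }h>0.
  \end{equation}
\end{proposition}

\begin{proof}
  Put $\zeta:=(1-\Delta)\psi$ and $\eps:=\sqrt h$. We weight each norm according to its scaling:
  \[
    P:=\eps^{-\frac dp}\|\psi\|_p,\qquad
    H:=\eps^{1-\frac d2}\|\psi\|_{W^{1,2}},\qquad
    Q:=\eps^{1-\frac dq}\|\psi\|_{W^{1,q}},\qquad
    Z:=\eps^{2-\frac dp}\|\zeta\|_p .
  \]
  All four numbers are finite. As $\frac dp=\frac{2d}q$, the claim reads $Q\le c(P+Z)$.

  Let $\|\varphi\|_{W^{1,q'}}\le1$. Lemma~\ref{l-moll} with $(m,n)=(q',p')$ and $(m,n)=(q',2)$ gives
  \[
    \int_\Omega\zeta\varphi\dd x
    =\int_\Omega\zeta(\varphi-\varphi_\eps)\dd x+\mathfrak b(\psi,\varphi_\eps)
    \le c\,\eps^{1-\frac dq}\|\zeta\|_p+c\,\eps^{\frac dq-\frac d2}\|\psi\|_{W^{1,2}} .
  \]
  We insert this into~\eqref{e-dual} and multiply by $\eps^{1-d/q}$ to get
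  \begin{equation}\label{e-Q}
    Q\le c\,(Z+H).
  \end{equation}
  The same lemma with $(m,n)=(p,\infty)$ and $(m,n)=(q,\infty)$ gives
  \[
    \|\psi\|_\infty\le\|\psi_\eps\|_\infty+\|\psi-\psi_\eps\|_\infty\le c\,(P+Q).
  \]
  Now we use the energy identity $\|\psi\|_{W^{1,2}}^2=\int_\Omega\zeta\psi\dd x$. Since $p<p'$,
  H\"older's inequality yields
  \begin{equation}\label{e-H}
    H^2\le Z\,\eps^{-\frac d{p'}}\|\psi\|_{p'}
    \le Z\,P^{\frac p{p'}}\|\psi\|_\infty^{1-\frac p{p'}}\le c\,Z(P+Q).
  \end{equation}
  By~\eqref{e-Q} and~\eqref{e-H}, $Q\le cZ+c\sqrt{Z(P+Q)}\le cZ+\frac12(P+Q)$, and the claim follows.
\end{proof}

\subsection{Maximal parabolic regularity}

For $1<\varrho<\infty$ and $0<S<\infty$ let
\[
  \MR^\varrho_S:=W^{1,\varrho}(0,S;L^p)\cap L^\varrho(0,S;D),\qquad
  \|y\|_{\MR^\varrho_S}:=\|y'\|_{L^\varrho(0,S;L^p)}+\|y\|_{L^\varrho(0,S;D)} .
\]
We regard its elements as continuous functions $[0,S]\to L^p$, and denote the subspace with $y(0)=0$ by
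$\MR^\varrho_{S,0}$. Of real interpolation spaces we need only their description by
traces~\cite[Ch.~1.2.2]{Lun}:
\begin{equation}\label{e-trace}
  (L^p,D)_{1-\frac1\varrho,\varrho}=\bigl\{y(0)\colon y\in\MR^\varrho_S\bigr\}
  \qquad\text{for every }S.
\end{equation}

Given~\eqref{e-key}, the next lemma is an instance of a known embedding, see~\cite[Thm.~3]{Am01}
and~\cite{DER}. We prove it by the averaging argument of Morrey and Campanato, which also shows that the
constant does not depend on $S$.

\begin{lemma}\label{l-hoelder}
  Every $y\in\MR^r_S$ takes its values in $W^{1,q}$, and, with $c$ independent of $S$,
  \[
    \|y(t_2)-y(t_1)\|_{W^{1,q}}\le c\,(t_2-t_1)^\alpha\|y\|_{\MR^r_S}
    \qquad\text{for }0\le t_1<t_2\le S .
  \]
\end{lemma}

\begin{proof}
  Assume $\|y\|_{\MR^r_S}=1$. Let $I\subseteq[0,S]$ be a closed interval of length $h>0$, let $t\in I$,
  and let $y_I\in D$ be the mean of $y$ over $I$. By H\"older's inequality,
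  \[
    \|y_I-y(t)\|_p\le h^{1-\frac1r}\qquad\text{and}\qquad h\|y_I\|_D\le h^{1-\frac1r}.
  \]
  If $I'$ is a closed half of $I$ containing $t$, then these bounds for $I$ and $I'$, together
  with~\eqref{e-key}, give $\|y_I-y_{I'}\|_{W^{1,q}}\le c\,h^\alpha$. Under repeated bisection towards $t$,
  the means therefore form a Cauchy sequence in $W^{1,q}$, and their limit in $L^p$ is $y(t)$. So
  $y(t)\in W^{1,q}$, and summing the geometric series gives $\|y(t)-y_I\|_{W^{1,q}}\le c\,h^\alpha$. Apply
  this to both endpoints of $I=[t_1,t_2]$.
\end{proof}

We quote the following theorem of Lamberton~\cite{Lam}; for the independence of the time exponent
see~\cite{Dore}. It holds on abstract measure spaces and involves no regularity theory on domains.

\begin{theorem}\label{t-lamberton}
  Let $\mathfrak m$ be a finite measure. Let $(T_t)_{t\ge0}$ be a strongly continuous semigroup of
  selfadjoint operators on $L^2(\mathfrak m)$ which are contractive for the norm of $L^n(\mathfrak m)$ for
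  all $1\le n\le\infty$. Let $1<p,\varrho<\infty$ and $0<S<\infty$, and let $\mathcal G$ be the generator
  of the induced semigroup on $L^p(\mathfrak m)$. Then for every $F\in L^\varrho(0,S;L^p(\mathfrak m))$ the
  problem $y'-\mathcal Gy=F$, $y(0)=0$, has exactly one solution in
  $W^{1,\varrho}(0,S;L^p(\mathfrak m))\cap L^\varrho(0,S;\dom\mathcal G)$.
\end{theorem}

The solution is $y(t)=\int_0^tT_{t-\tau}F(\tau)\dd\tau$, so the statement for real spaces follows from the
one for complex spaces.

\begin{corollary}\label{c-mr}
  Let $a\in C(\overline\Omega)$ be strictly positive and $1<\varrho<\infty$. Then
  $\partial_t-a\Delta\colon\MR^\varrho_{S,0}\to L^\varrho(0,S;L^p)$ is an isomorphism for every $S$. The
  norm of its inverse is bounded uniformly for $S\le1$.
\end{corollary}

\begin{proof}
  The measure $\mathfrak m=a^{-1}\mathrm dx$ has the same Lebesgue spaces as $\mathrm dx$, with equivalent
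  norms. In $L^2(\mathfrak m)$, the nonnegative symmetric form
  $\int_\Omega\nabla\psi\cdot\nabla\varphi\dd x$ with domain $W^{1,2}$ is densely defined and closed. The
  truncation $\psi\mapsto\min(\psi^+,1)$ preserves $W^{1,2}$ and does not increase $\|\nabla\psi\|_2$. By
  the Beurling-Deny criteria~\cite[Ch.~1.3, 1.4]{Dav}, the associated semigroup therefore satisfies the
  hypotheses of Theorem~\ref{t-lamberton}.

  We identify its generator $\mathcal G$ in $L^p$. For $\zeta\in L^p$, the Lax-Milgram lemma
  and~\eqref{e-chain} give a unique $\psi=:\mathcal R\zeta\in W^{1,2}$ with
  \[
    \int_\Omega\nabla\psi\cdot\nabla\varphi\dd x+\int_\Omega\psi\varphi\dd\mathfrak m
    =\int_\Omega\zeta\varphi\dd\mathfrak m\qquad\text{for all }\varphi\in W^{1,2}.
  \]
  This identity says precisely that $\psi\in D$ and $\psi-a\Delta\psi=\zeta$. The operators $\mathcal R$
  and $(1-\mathcal G)^{-1}$ are bounded on $L^p$, and on the dense subspace $L^2$ both equal
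  $\int_0^\infty e^{-t}T_t\dd t$. Hence they coincide, and $\mathcal G=a\Delta$ with domain $D$.

  Theorem~\ref{t-lamberton} and the open mapping theorem give the isomorphism. For the uniform bound,
  extend the right-hand side by zero to $\iv{0,1}$, solve there, and restrict.
\end{proof}

\section{Investigation of the model}\label{s-inv}

\subsection{Precise formulation of the problem and main result}

\begin{definition}\label{d-sol}
  Let $0<S<\infty$. A \emph{solution on $\iv{0,S}$} is a function
  $U=(u,v,z,w)\in\MR^r_S\times(\MR^s_S)^3$ which satisfies~\eqref{e-iv} and, for almost every
  $t\in\iv{0,S}$, equations \eqref{e-u}--\eqref{e-w} in $L^p$. The differential operators are those of
  Definition~\ref{d-div}.
\end{definition}

This is the notion of~\cite[Def.~4.1]{HMR}. That definition carries the opposite sign in front of
$\sigma$, which makes no difference because $\sigma$ is arbitrary.

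\begin{theorem}\label{t-main}
  Let Assumptions~\ref{a-coeff} and~\ref{a-reg} hold, let $p=q/2$ and $s>r>2(1-d/q)^{-1}$, and let
  \[
    u_0\in(L^p,D)_{1-\frac1r,r},\qquad v_0,z_0,w_0\in(L^p,D)_{1-\frac1s,s}.
  \]
  \begin{enumerate}[i)]
  \item Problem \eqref{e-u}--\eqref{e-iv} has a solution on some interval $\iv{0,S}$, and any two
    solutions agree on their common interval. Hence there is a maximal time $S^*\in\mathopen]0,\infty]$
    such that the problem has exactly one solution on $\iv{0,S}$ for every $S<S^*$.
  \item Every solution on an interval $\iv{0,S}$ belongs to $C^\alpha([0,S];(W^{1,q})^4)$. In particular,
    $u$, $v$, $z$ and $w$ are uniformly bounded on $[0,S]\times\overline\Omega$.
  \end{enumerate}
\end{theorem}

\begin{rem}\label{r-bound}
  In~\cite[Thm.~4.3]{HMR}, the $L^\infty$-bound for $(v,z,w)$ is stated over the maximal interval of
  existence. The proof there gives it on an initial interval on which these functions exceed the largest
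  of their initial $L^\infty$-norms by no more than a prescribed $\delta>0$. This is contained in~ii).

  A bound which is uniform up to $S^*$ is false in general, even for the reaction
  terms~\eqref{e-kinetics} with positive production rates. Take $r_1=r_{-1}=r_2=1$, $f(v)=1+v^2$,
  $g\equiv1$ and $U_0=(1,4,0,0)$. A spatially constant solution is given by $u\equiv1$ and
  \[
    v'=1+v^2-vz+w,\qquad z'=1-vz+2w,\qquad w'=vz-2w .
  \]
  These ordinary differential equations preserve nonnegativity, and $z+w=t$. For $t\le1$ we thus have
  $v'\ge1+v^2-v\ge v^2/2$. So $v$ tends to infinity at some time $t^*\le\frac12$, while $z$ and $w$ stay
  bounded. By Theorem~\ref{t-main} this is the only solution, and $S^*=t^*$.
\end{rem}

\subsection{The proof}

We first treat all four components with the time exponent $r$, and recover $s$ at the end. Put
\[
  V:=(W^{1,q})^4,\qquad \E_S:=(\MR^r_S)^4,\qquad \E_{S,0}:=(\MR^r_{S,0})^4,\qquad
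  \F_S:=L^r\bigl(0,S;(L^p)^4\bigr).
\]
If $U\in\E_S$, then $U\in C^\alpha([0,S];V)$ by Lemma~\ref{l-hoelder}. By the chain rule, $\kappa(u,v)$
and $\sigma(u,v)$ then lie in $W^{1,q}$ at every time. Lemma~\ref{l-product} therefore shows that, for
$U\in\E_S$, the system \eqref{e-u}--\eqref{e-w} is equivalent to
\begin{equation}\label{e-nondiv}
  U'=M(U)\Delta U+G(U).
\end{equation}
Here $\Delta$ acts componentwise,
\[
  M(U):=\begin{pmatrix}\kappa(u,v)&\sigma(u,v)&0&0\\0&k_v&0&0\\0&0&k_z&0\\0&0&0&k_w\end{pmatrix},
\]
$G_i(U):=R_i(U)$ for $i=2,3,4$, and, with the partial derivatives evaluated at $(u,v)$,
\[
  G_1(U):=R_1(U)+\kappa_u|\nabla u|^2+(\kappa_v+\sigma_u)\nabla u\cdot\nabla v+\sigma_v|\nabla v|^2 .
\]
The functions $R_i,\kappa,\sigma$ and the first derivatives of $\kappa,\sigma$ are locally Lipschitz.
Moreover, $W^{1,q}\embeds L^\infty$, and multiplication $L^\infty\times L^q\times L^q\to L^p$ is bounded.
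Consequently,
\begin{equation}\label{e-lip}
  M\colon V\to(L^\infty)^{4\times4}\quad\text{and}\quad G\colon V\to(L^p)^4
  \quad\text{are Lipschitz on bounded sets.}
\end{equation}
Given $U_0\in V$, we write~\eqref{e-nondiv} as $LU=N(U)$, where $L,N\colon\E_S\to\F_S$ are defined by
\[
  LU:=U'-M(U_0)\Delta U,\qquad N(U):=\bigl(M(U)-M(U_0)\bigr)\Delta U+G(U).
\]

\begin{lemma}\label{l-contr}
  Let $U_0\in V$ and $K>0$. There is a constant $c$ such that the following holds for all $S\le1$.
  \begin{enumerate}[i)]
  \item The operator $L\colon\E_{S,0}\to\F_S$ has an inverse $L^{-1}$ of norm at most $c$.
  \item If $U,\tilde U\in\E_S$ have initial value $U_0$ and norm at most $K$, then
    \[
      \|N(U)-N(\tilde U)\|_{\F_S}\le c\,S^\alpha\|U-\tilde U\|_{\E_S}.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  i) Consider the equation $LW=F$. By Corollary~\ref{c-mr} with $a=k_v,k_z,k_w$, its last three rows
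  determine $W_2,W_3,W_4$, with norms at most $c\|F\|_{\F_S}$. The first row reads
  \[
    W_1'-\kappa(u_0,v_0)\Delta W_1=F_1+\sigma(u_0,v_0)\Delta W_2 .
  \]
  Its right-hand side has norm at most $c\|F\|_{\F_S}$ in $L^r(0,S;L^p)$, and Corollary~\ref{c-mr} applies
  with $a=\kappa(u_0,v_0)$.

  ii) We apply Lemma~\ref{l-hoelder} with $t_1=0$ to $U$, $\tilde U$ and $U-\tilde U$. For $t\in[0,S]$
  this gives
  \[
    \|U(t)-U_0\|_V+\|\tilde U(t)-U_0\|_V\le cKS^\alpha,\qquad
    \|U(t)-\tilde U(t)\|_V\le c\,S^\alpha\|U-\tilde U\|_{\E_S}.
  \]
  In particular, $U(t)$ and $\tilde U(t)$ stay in a bounded subset of $V$ which does not depend on $S$. Now
  \[
    N(U)-N(\tilde U)=\bigl(M(U)-M(U_0)\bigr)\Delta(U-\tilde U)
    +\bigl(M(U)-M(\tilde U)\bigr)\Delta\tilde U+\bigl(G(U)-G(\tilde U)\bigr).
  \]
  By~\eqref{e-lip} and $\|\Delta\tilde U\|_{\F_S}\le cK$, each of the three terms has norm at most
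  $c\,S^\alpha\|U-\tilde U\|_{\E_S}$ in $\F_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
  Since $s>r$, every solution on $\iv{0,S}$ lies in $\E_S$. So~ii) follows from Lemma~\ref{l-hoelder}
  and~\eqref{e-chain}. We prove~i).

  \emph{Existence in $\E_S$.} By~\eqref{e-trace} there is $\bar U\in\E_1$ with $\bar U(0)=U_0$. In
  particular, $U_0\in V$ by Lemma~\ref{l-hoelder}. For $S\le1$ consider the map
  \[
    \Phi(W):=L^{-1}\bigl(N(\bar U+W)-L\bar U\bigr)
  \]
  on the closed unit ball of $\E_{S,0}$. By Lemma~\ref{l-contr} with $K=\|\bar U\|_{\E_1}+1$, its
  Lipschitz constant is at most $c\,S^\alpha$, and
  $\|\Phi(0)\|_{\E_S}\le c\|N(\bar U)-L\bar U\|_{\F_S}$. The last norm tends to $0$ as $S\to0$, because
  $N(\bar U)-L\bar U$ is a fixed element of $\F_1$. Choose $S$ so small that both bounds are at most
  $\frac12$. Then $\Phi$ is a contraction of the unit ball into itself. If $W$ is its fixed point, then
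  $U:=\bar U+W\in\E_S$ satisfies $LU=N(U)$ and $U(0)=U_0$.

  \emph{The exponent $s$.} By~\eqref{e-trace} there is $\bar v\in\MR^s_S$ with $\bar v(0)=v_0$. The
  function $y:=v-\bar v\in\MR^r_{S,0}$ solves
  \[
    y'-k_v\Delta y=R_2(U)-\bar v'+k_v\Delta\bar v .
  \]
  As $U$ is bounded, the right-hand side lies in $L^s(0,S;L^p)$. By Corollary~\ref{c-mr}, this equation has
  a solution in $\MR^s_{S,0}$, and only one in the larger space $\MR^r_{S,0}$. Hence $v\in\MR^s_S$. The
  same argument applies to $z$ and $w$, so $U$ is a solution in the sense of Definition~\ref{d-sol}.

  \emph{Uniqueness.} Let $U,\tilde U\in\E_S$ solve~\eqref{e-nondiv} with the same initial value. Let
  $t_0\in[0,S]$ be the largest time such that $U=\tilde U$ on $[0,t_0]$, and suppose that $t_0<S$. The
  equation is autonomous and $U(t_0)\in V$, so after a shift in time we may assume $t_0=0$ and form $L$
  and $N$ with the new initial value. Then $U-\tilde U=L^{-1}(N(U)-N(\tilde U))$ on $\iv{0,\tau}$ for every
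  $\tau\le\min(1,S)$. Lemma~\ref{l-contr} with $K=1+\|U\|_{\E_S}+\|\tilde U\|_{\E_S}$ gives
  \[
    \|U-\tilde U\|_{\E_\tau}\le c\,\tau^\alpha\|U-\tilde U\|_{\E_\tau},
  \]
  with $c$ independent of $\tau$. Thus $U=\tilde U$ on $[0,\tau]$ for small $\tau>0$, contrary to the
  choice of $t_0$.

  Finally, $S^*$ is the supremum of all $S$ for which a solution on $\iv{0,S}$ exists.
\end{proof}

\section{Concluding remarks}\label{s-con}

\begin{enumerate}[i)]
\item Regularity of the nonlinearities: Smoothness was needed only for the chain rule and
  for~\eqref{e-lip}. So Theorem~\ref{t-main} remains true if the $R_i$ are locally Lipschitz and
  $\kappa,\sigma$ have locally Lipschitz first derivatives.
\item Other triangular systems: The form of $M$ entered the proof of existence and uniqueness in $\E_S$
  only through the back substitution in Lemma~\ref{l-contr}~i). The same proof therefore gives a unique
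  local solution in $(\MR^r_S)^n$ of
  \[
    U_i'=\sum_{j\ge i}\dive\bigl(a_{ij}(U)\nabla U_j\bigr)+R_i(U),\qquad i=1,\dots,n,
  \]
  with Neumann conditions and initial values in $(L^p,D)_{1-1/r,r}$, whenever $a_{ij}\in C^2(\R^n)$,
  $a_{ii}>0$, and the $R_i$ are locally Lipschitz. This includes the Keller-Segel model with two equations.
\end{enumerate}

\end{document}
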